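# When is a quantitative modal logic expressive? A Hennessy–Milner dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a real-valued coalgebraic modal logic with finitely many uniformly continuous modalities characterizes behavioural distance on all models. The criterion is a convergence property of the modalities alone. For monotone modalities on analytic state spaces it is the bounded convergence theorem. For monotone modalities over sets it is approximate finite branching. When the criterion fails, no richer logic of the same size helps: in the countable case, there is a model whose behavioural distance is not described by *any* countable family of real functions. We also prove a converse to the two-valued coalgebraic Hennessy–Milner theorem.

## 1. Introduction

Komorida, Katsumata, Kupke, Rot and Hasuo [1] sought the common core of quantitative expressivity proofs. They reduced expressivity to a key lemma, that the formulas form an *approximating family*. They point out that their framework does not say how to prove this lemma, and they leave the role of size restrictions such as finite branching to future work. This paper answers the question behind both points: which modalities give an expressive logic?

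### Previous results

* **Two-valued logics over sets.** Finite branching suffices [2]. More generally, so does a finitary functor with separating modalities [3, 4]. Goldblatt [5] characterized when *some* set-sized language is expressive, which is a different question.
* **Real-valued logics over sets.** König and Mika-Michalski [6] prove expressivity on coalgebras where the fixpoint iteration for the distance stops at ω. By [1, Rem. IV.9] this condition is also necessary, but it must be checked for each coalgebra. Wild and Schröder [7] prove expressivity from *finitary separability*, a quantitative form of finite branching. Further Hennessy–Milner theorems cover functors on metric spaces [8] and heterogeneous systems [9].
* **Analytic state spaces.** Expressivity is known for particular system types, notably labelled Markov processes [10] and Markov decision processes [11].
* **Impossibility.** For countably branching transition systems, no countable family of Borel predicates characterizes bisimilarity [12, 13].

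### What is new

1. A necessary and sufficient condition on the modalities, under the hypotheses of [1, Asm. V.3], over both sets and measurable spaces (Theorems 1 and 2).
2. An expressivity theorem for arbitrary functors on analytic spaces. Proposition 6 proves the key lemma of [1] for pseudometrics once and for all.
3. A dichotomy: if the modal logic fails, then every logic of the same size fails, even one with non-measurable semantics.
4. Converses to the known size restrictions. For finitely many monotone modalities, finitary separability is necessary, and so is finitarity in the two-valued case (Theorems 2 and 3).

## 2. Setting and results

We work in Set or in the category Meas of measurable spaces. Put $I=[0,1]$, and write $[s]=\max(0,\min(1,s))$. A *predicate* on $X$ is a morphism $X\to I$.

Fix an endofunctor $B$. A *modality* $\lambda$ is given by a morphism $\tau_\lambda:BI\to I$. For $t\in BX$ and a predicate $u$, put
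$$\lambda_t(u)=\tau_\lambda(Bu(t)).$$
Thus $\lambda_{Bf(t)}(u)=\lambda_t(u\circ f)$. The modality is *monotone* if every $\lambda_t$ is monotone.

Throughout, modalities are **uniformly continuous**. This means that
$$|\lambda_t(u)-\lambda_t(v)|\le m(\|u-v\|_\infty)$$
for a nondecreasing function $m$, independent of $X$ and $t$, with $m(\delta)\to0$ as $\delta\to0$. Over Set this is equivalent to the preservation of uniform convergence assumed in [1, Asm. V.3]. To see this, apply that assumption to the coordinates on the set of sequences $(v,v_1,v_2,\dots)$ in $I$ with $|v_n-v|\le1/n$.

Fix a set $\Lambda$ of modalities. A *model* is a coalgebra $\gamma:X\to BX$ with a family of predicates $p$, its *atoms*. In Meas there are at most countably many atoms. Formulas are
$$\varphi::=p\mid 1\mid\neg\varphi\mid\min(\varphi,\varphi)\mid\varphi\ominus q\mid\heartsuit_\lambda\varphi\qquad(q\in\mathbb Q\cap I,\ \lambda\in\Lambda).$$
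We identify formulas with predicates by $\neg\varphi=1-\varphi$, $\varphi\ominus q=[\varphi-q]$ and $(\heartsuit_\lambda\varphi)(x)=\lambda_{\gamma x}(\varphi)$. The *logical distance* is $d^L(x,y)=\sup_\varphi|\varphi(x)-\varphi(y)|$.

The *behavioural distance* $d^b$ is the least $I$-valued pseudometric $d$ such that
$$|p(x)-p(y)|\le d(x,y),\qquad|\lambda_{\gamma x}(h)-\lambda_{\gamma y}(h)|\le d(x,y)\tag{1}$$
for all atoms $p$, all $\lambda\in\Lambda$ and all $d$-nonexpansive predicates $h$. It exists by the Knaster–Tarski theorem, and is the codensity (Kantorovich) distance of [1]. Induction on formulas gives $d^L\le d^b$. The logic is *expressive* on the model if $d^L=d^b$.

A family $F$ of real functions *describes* a pseudometric $d$ if $d(x,y)=\sup_{f\in F}|f(x)-f(y)|$. No measurability or definability is required of $F$.

**The criterion.** Let $\kappa$ be an infinite regular cardinal; the main case is $\kappa=\omega$. We say that $\lambda_t$ has the *averaging property* $(A_\kappa)$ if, whenever predicates $(u_n)_{n<\kappa}$ converge pointwise to $u$,
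$$e_K:=\limsup_{n_1}\cdots\limsup_{n_K}\left|\lambda_t\Big(\frac{u_{n_1}+\dots+u_{n_K}}K\Big)-\lambda_t(u)\right|\ \longrightarrow\ 0\quad(K\to\infty).$$
We say that $\Lambda$ has $(A_\kappa)$ if every $\lambda_t$ has it, for all $\lambda\in\Lambda$, $X$ and $t\in BX$.

*Bounded convergence* (for length $\kappa$, by default $\omega$) means that $u_n\to u$ pointwise implies $\lambda_t(u_n)\to\lambda_t(u)$. It implies $(A_\kappa)$, because taking the limits one at a time gives $e_K=0$.

A functor $B$ on Meas is *strong* if $(z,t)\mapsto B(x\mapsto(z,x))(t)$ is always a measurable map $Z\times BX\to B(Z\times X)$. This holds for the usual functors built from constants, the identity, the Giry functor, and countable sums and products.

**Theorem 1 (measurable spaces).** *Let $B$ be an endofunctor of Meas and let $\Lambda$ be finite. The following are equivalent.*

1. *The logic is expressive on every model with an analytic state space.*
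2. *It is expressive on every countable discrete model.*
3. *$\Lambda$ has $(A_\omega)$.*

*For monotone modalities these are equivalent to bounded convergence.*

*If they fail, there is a model whose behavioural distance is described by no countable family of real functions. If $B$ is strong, this model can be taken to be standard Borel.*

*The implication $3\Rightarrow1$ also holds for countable $\Lambda$.*

Over Set, call $\Lambda$ *finitarily separable* if for all $t\in BX$ and $\varepsilon>0$ there are a finite $Z\subseteq X$ and some $t'$ in the image of $BZ\to BX$ with $\sup_{\lambda,u}|\lambda_t(u)-\lambda_{t'}(u)|\le\varepsilon$. This is the condition of [7] for the Kantorovich lifting.

**Theorem 2 (sets).** *Let $B$ be an endofunctor of Set and let $\Lambda$ be finite. The following are equivalent.*

1. *The logic is expressive on every model.*
2. *For every infinite $\kappa$, on every model with at most $\kappa$ atoms, $d^b$ is described by at most $\kappa$ real functions.*
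3. *$\Lambda$ has $(A_\kappa)$ for every infinite regular $\kappa$.*

*For monotone modalities these are equivalent to finitary separability.*

If every $t\in BX$ comes from a countable subset of $X$, only $\kappa=\omega$ matters in condition 3. Indeed, a convergent real sequence of uncountable regular length is eventually constant.

For the two-valued version, replace $I$ by $\{0,1\}$ and use Boolean connectives. Call two states *bisimilar* if their behavioural distance is $0$.

**Theorem 3 (converse Hennessy–Milner theorem).** *Let $\Lambda$ be a finite set of monotone two-valued modalities for an endofunctor $B$ of Set. Logical equivalence implies bisimilarity on all models if and only if every $\lambda_t:2^X\to2$ depends on only finitely many points of $X$. If $\Lambda$ is separating, meaning that the maps $\lambda_t$ determine $t$, this holds if and only if $B$ is finitary.*

## 3. The averaging property is sufficient

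Let $S$ be a set of predicates on $X$ closed under the propositional connectives. Then $S$ contains the rational constants and is closed under $\min$, $\max$ and $u\mapsto[u+q]$ for rational $q$. Put $d_S(x,y)=\sup_{u\in S}|u(x)-u(y)|$.

We treat two cases together.

* **(a)** $X$ is analytic, $S$ is countable, and the only *allowed length* is $\omega$.
* **(b)** $X$ is a set, and the allowed lengths are the infinite regular $\kappa\le\max(\omega,|X|)$.

Let $\hat S$ be the smallest set of predicates containing $S$ and closed under pointwise limits of sequences of allowed length.

The set $\hat S$ is closed under $\min$ and $\max$, as one sees by passing to limits in one argument at a time. It is therefore closed under countable suprema and infima. In case (b) it is also closed under suprema and infima of at most $|X|$ functions. This follows by induction on cardinality: a supremum of an infinite family of size $\nu$ is the limit of a sequence, of length $\operatorname{cf}\nu$, of suprema of smaller families.

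The next proof follows Lusin's separation argument. A two-valued lemma of this kind is used for Markov processes in [10].

**Lemma 4.** *Let $0<r<s<1$, and let $P,Q\subseteq X$, measurable in case (a). Suppose that $d_S(x,y)>s-r$ for all $x\in P$, $y\in Q$. Then some $u\in\hat S$ satisfies $u\ge s$ on $P$ and $u\le r$ on $Q$.*

*Proof.* Say that such a $u$ *separates* $(P,Q)$. If $P$ or $Q$ is empty, a constant does so. Assume both are nonempty.

Let $x\in P$ and $y\in Q$. Since $S$ is closed under negation, some $w\in S$ has $w(x)-w(y)>s-r$. Choose a rational $q\in(s-w(x),\,r-w(y))$. Then $u_{xy}=[w+q]\in S$ satisfies
$$u_{xy}(x)>s,\qquad u_{xy}(y)<r.$$
In case (b), $\sup_x\inf_yu_{xy}$ separates $(P,Q)$.

In case (a), let $e:X\to I^S$ be the evaluation map. The sets $e[P]$ and $e[Q]$ are analytic, so they are the images of continuous maps $\pi,\pi':\mathbb N^{\mathbb N}\to I^S$ [14, §14]. For a finite word $\sigma$, let $N_\sigma$ be its cylinder in $\mathbb N^{\mathbb N}$, and put
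$$P_\sigma=P\cap e^{-1}\pi[N_\sigma],\qquad Q_\sigma=Q\cap e^{-1}\pi'[N_\sigma].$$
If $u_{ij}$ separates $(P_{\sigma i},Q_{\sigma'j})$ for all $i,j$, then $\sup_i\inf_ju_{ij}$ separates $(P_\sigma,Q_{\sigma'})$.

Suppose $(P,Q)$ cannot be separated. Then there are $a,b\in\mathbb N^{\mathbb N}$ such that no pair $(P_{a|n},Q_{b|n})$ can be separated. Choose $x\in P$ and $y\in Q$ with $e(x)=\pi(a)$ and $e(y)=\pi'(b)$. The coordinate of $I^S$ indexed by $u_{xy}$ is continuous, as are $\pi$ and $\pi'$. Hence $u_{xy}$ separates $(P_{a|n},Q_{b|n})$ for large $n$, a contradiction. ∎

**Lemma 5.** *Every $d_S$-nonexpansive predicate $h$ belongs to $\hat S$.*

*Proof.* For rationals $0<r<s<1$, apply Lemma 4 to $\{h>s\}$ and $\{h<r\}$ to obtain $u_{rs}$. Put $w_s=\min(s,\inf_ru_{rs})\in\hat S$. Then $w_s=s$ on $\{h>s\}$.

Also $w_s\le h$. This is clear where $h\ge s$. If $h(y)<s$, then $w_s(y)\le r$ for every rational $r\in(h(y),s)$. Thus $h=\sup_sw_s\in\hat S$. ∎

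The next argument uses averages in the spirit of Mazur's lemma and the Banach–Saks theorem.

**Proposition 6.** *Suppose $\lambda_t$ and $\lambda_{t'}$ have $(A_\kappa)$ for all allowed $\kappa$. Then for every $h\in\hat S$,*
$$|\lambda_t(h)-\lambda_{t'}(h)|\le\sup_{u\in S}|\lambda_t(u)-\lambda_{t'}(u)|.\tag{2}$$

*Proof.* First, the uniform closure $\bar S$ of $S$ is convex. For $u,w\in S$ and $\theta\in I$ we have, pointwise,
$$\theta u+(1-\theta)w=\max_{c\in[-1,1]}\min\big([u+(1-\theta)c],\,[w-\theta c]\big).$$
Indeed, before truncation each minimum is at most the $\theta$-weighted mean of its two arguments, and equality holds at $c=w(x)-u(x)$. Restricting $c$ to a fine finite grid and approximating the shifts by rationals gives uniform approximations in $S$.

Give the predicates the weakest topology making all maps
$$u\mapsto\lambda_z(\theta u+(1-\theta)w)\qquad(z\in\{t,t'\},\ \theta\in I,\ w\text{ a predicate})\tag{3}$$
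continuous. Let $C$ be the closure of $S$ in this topology. By uniform continuity, $C$ is also the closure of $\bar S$.

The maps $u\mapsto\theta u+(1-\theta)w$ are closed under composition, so each is continuous in this topology. Taking closures in one argument at a time shows that $C$ is convex.

Now let $u_n\in C$ converge pointwise to $u$ along an allowed length. Consider a neighbourhood of $u$ given by finitely many maps (3) and a tolerance $\varepsilon$. Apply $(A_\kappa)$ to each of the corresponding sequences $\theta u_n+(1-\theta)w$, and choose $K$ so large that all their numbers $e_K$ are below $\varepsilon$. Then choose $n_1,\dots,n_K$ successively large enough for all of them. Affine maps commute with averages, so $(u_{n_1}+\dots+u_{n_K})/K$ lies in the given neighbourhood. It also lies in $C$ by convexity. Hence $u\in C$.

It follows that $\hat S\subseteq C$. The predicates satisfying (2) form a closed set containing $S$, so this set contains $C$. ∎

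By Lemma 5, inequality (2) holds for all $d_S$-nonexpansive predicates. So if $\Lambda$ has the averaging property, $S$ is an approximating family in the sense of [1, Def. IV.2].

**Corollary 7.** *Consider an analytic model with $\Lambda$ countable, or a model over Set with $\Lambda$ arbitrary. If every $\lambda_{\gamma x}$ has $(A_\kappa)$ for the allowed $\kappa$, then $d^L=d^b$.*

*Proof.* Let $S$ be the set of formulas. For $t=\gamma x$ and $t'=\gamma y$, the right side of (2) is at most $d^L(x,y)$. By Lemma 5, $d^L$ therefore satisfies (1). Hence $d^b\le d^L$. ∎

## 4. Without the averaging property, every logic fails

**Proposition 8.** *Let $\Lambda$ be finite and suppose $(A_\kappa)$ fails, where $\kappa=\omega$ in Meas. Then there is a model with at most $\kappa$ atoms whose behavioural distance is described by no family of at most $\kappa$ real functions.*

*If $\kappa=\omega$, the modal logic also fails to be expressive on a countable (discrete) model. For strong $B$ on Meas, the first model can be taken to be standard Borel.*

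The idea is to cross a discontinuity of size $\varepsilon$ in $K$ small steps. Each step is hidden among up to $\kappa$ decoys, so that $\kappa$ functions cannot detect it. The decoys lie on different branches of a tree, so their total effect stays small.

*Proof.* Let $m$ be a common modulus for $\Lambda$.

### Step 1: a tree of bad averages

There are $X,t,\lambda$, a sequence $u_n\to u$ and $\varepsilon>0$ with $e_K>2\varepsilon$ for infinitely many $K$. Fix such a $K$ with $m(2/K)\le\varepsilon/4$.

Choose $\delta>0$ with $m(2\delta)\le\varepsilon/2$, a finite $A\subseteq I$, and a Borel map $\rho:I\to A$ that moves points by at most $\delta$. Replace $u$ by $\rho\circ u$. Replace $u_n(x)$ by $\rho(u(x))$ if $|u_n(x)-u(x)|\le\delta$, and by $\rho(u_n(x))$ otherwise.

Every function has moved by at most $2\delta$, so still $e_K>\varepsilon$. Now all functions take values in $A$, and for each $x$ we have $u_n(x)=u(x)$ for all large $n$.

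If $\kappa=\omega$, push $t$ forward along $x\mapsto(u_n(x))_n$. This map takes values in the countable set of eventually constant sequences in $A$. So in this case we may assume that $X$ is countable and discrete.

Since $e_K>\varepsilon$, there are $\kappa$ choices of $n_1$ for which the remaining iterated limsup exceeds $\varepsilon$. For each of them there are $\kappa$ such choices of $n_2$, and so on. Enumerate these choices injectively and record the differences $u_n-u$. This gives functions $\Delta_\sigma:X\to A-A$, indexed by nonempty words $\sigma$ over $\kappa$ of length at most $K$, such that
$$\big|\{j<\kappa:\Delta_{\sigma j}(x)\ne0\}\big|<\kappa\qquad(x\in X,\ 0\le|\sigma|<K),\tag{4}$$
$$\Big|\lambda_t\Big(u+\frac1K\sum_{k=1}^K\Delta_{\sigma|k}\Big)-\lambda_t(u)\Big|>\varepsilon\qquad(\sigma\in\kappa^K).\tag{5}$$

### Step 2: a space of labelled trees

We need a set $L\supseteq\kappa^+$ and a family $\mathcal O$ of at most $\kappa$ nonempty subsets of $L$ with the following property:

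> (∗) If $\alpha\in L$, $E\subseteq L\setminus\{\alpha\}$ and $|E|<\kappa$, then some $O\in\mathcal O$ contains $\alpha$ and misses $E$.

For $\kappa=\omega$, take the Cantor space with its basic clopen sets, and identify $\omega_1$ with any subset of that size.

For larger $\kappa$, take $L=\kappa^+$. There are sets $A_\alpha\subseteq\kappa$ $(\alpha<\kappa^+)$ of size $\kappa$ whose pairwise intersections have size less than $\kappa$ [15, Ch. II, §1]. Let $\mathcal O$ consist of the nonempty sets $\{\alpha:\nu\in A_\alpha\}$ for $\nu<\kappa$. Regularity of $\kappa$ gives (∗).

Let $T$ be the set of nonempty words over $L$ of length at most $K$. Let $Y$ consist of the pairs $y=(v,f)$, where $v\in A$ and $f:T\to A-A$ has support of size less than $\kappa$. Using positive and negative parts, define
$$P_s^\pm(y)=\frac1K\sum_{k=1}^{|s|}f(s|k)^\pm,$$
$$d(y,y')=\min\Big(1,\ |v-v'|+\sup_{s\in T}|P^+_s(y)-P^+_s(y')|+\sup_{s\in T}|P^-_s(y)-P^-_s(y')|\Big).$$

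**Claim.** *$d$ is described by at most $\kappa$ functions $Y\to I$.*

For a box $O=O_1\times\dots\times O_k$ with $O_i\in\mathcal O$ and $k\le K$, put $P^\pm_O=\max_{s\in O}P^\pm_s$. Clearly
$$|P^\pm_O(y)-P^\pm_O(y')|\le\sup_s|P^\pm_s(y)-P^\pm_s(y')|.$$

Conversely, fix $s,y,y'$. Let $E$ be the set of letters occurring in words of the two supports. By (∗), choose $O_i\ni s_i$ missing $E\setminus\{s_i\}$. If $s'\in O$ first differs from $s$ at position $i$, then $s'_i\notin E$. So both labellings vanish at $s'|j$ for $j\ge i$, and $P^\pm_{s'}\le P^\pm_s$ at both $y$ and $y'$. Hence $P^\pm_O=P^\pm_s$ at these two points.

Thus $d$ is the supremum, over pairs of boxes $O,O'$, of the pseudometrics
$$\min\big(1,\ |v-v'|+|P^+_O(y)-P^+_O(y')|+|P^-_{O'}(y)-P^-_{O'}(y')|\big).$$
Each of these factors through a finite set. It is therefore described by finitely many functions, namely the distances to fixed points. This proves the claim.

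### Step 3: the model

Let $G=Y^X$, and define $g_\emptyset\in G$ by $g_\emptyset(x)=(u(x),0)$. The state set is $W=Y\sqcup G$, for now with the discrete σ-algebra in Meas. The atoms are the functions of the claim, extended by $0$ on $G$. Regarding $g\in G$ as a map $X\to W$, put
$$\gamma(g)=Bg(t),\qquad\gamma(y)=\gamma(g_\emptyset)\quad(y\in Y).$$
Define a pseudometric on $G$ by
$$D(g,g')=\sup\{|\lambda'_t(hg)-\lambda'_t(hg')|:\lambda'\in\Lambda,\ h:(Y,d)\to I\text{ nonexpansive}\}.$$

We show that $d^b=D$ on $G$. The pseudometric that equals $d$ on $Y$, $D$ on $G$ and $1$ on mixed pairs satisfies (1). So $d^b\le D$ on $G$.

For the converse, let $d_{\rm at}\le d^b$ be the pseudometric described by the atoms. It equals $d$ on $Y$. Given $g,g'$ and a nonexpansive $h:Y\to I$, use McShane's extension formula:
$$\tilde h(z)=\min\Big(1,\inf_{y\in g[X]\cup g'[X]}\big(h(y)+d_{\rm at}(y,z)\big)\Big).$$
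This function is $d^b$-nonexpansive and agrees with $h$ on $g[X]\cup g'[X]$. So (1) gives $d^b\ge D$.

In Meas, $X$ is countable, so $\tilde h$ is measurable as soon as the atoms are. The identity $d^b=D$ therefore holds for any σ-algebra on $W$ that makes the atoms and $\gamma$ measurable.

We use three properties of $D$.

* **(D1)** $D(Rg,Rg')\le D(g,g')$ for every nonexpansive $R:Y\to Y$.
* **(D2)** $D(g,g')\le m(\sup_xd(gx,g'x))$.
* **(D3)** The maps with values in a fixed finite $Y_0\subseteq Y$ form a totally bounded set.

The first two are immediate. For (D3), choose nonexpansive $h_1,\dots,h_l$ whose restrictions to $Y_0$ are $\eta$-dense among all such restrictions. For maps into $Y_0$,
$$D(g,g')\le2m(\eta)+\max_{\lambda',i}|\lambda'_t(h_ig)-\lambda'_t(h_ig')|.$$
Since $\Lambda$ is finite, the maximum is a totally bounded pseudometric. As $\eta>0$ is arbitrary, (D3) follows.

### Step 4: choosing a hidden branch

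Suppose, for a contradiction, that at most $\kappa$ functions describe $D$. They generate a topology on $G$ with a base of size at most $\kappa$. In this topology every ball $\{g:D(c,g)\le r\}$ is closed. All closures below refer to this topology.

> (†) Let $(z_\beta)_{\beta<\kappa^+}$ be a family in $G$. For all sufficiently large $\alpha<\kappa^+$, there is a nonempty $J\subseteq(\alpha,\kappa^+)$ of size at most $\kappa$ with $z_\alpha\in\overline{\{z_\beta:\beta\in J\}}$.

To see this, consider the sets $\{\beta:z_\beta\in U\}$ for basic open $U$. Those that are bounded have a common bound below $\kappa^+$. For $\alpha$ above this bound, each basic neighbourhood of $z_\alpha$ contains some $z_\beta$ with $\beta>\alpha$. Choose one such $\beta$ for each neighbourhood.

For each $\beta<\kappa^+$, fix an injection $i_\beta:\beta\to\kappa$. We recursively choose ordinals $\alpha_1,\dots,\alpha_K<\kappa^+$ and nonempty sets $J_k\subseteq(\alpha_k,\kappa^+)$ of size at most $\kappa$.

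Suppose this has been done for indices below $k$. Let $\beta_j\in J_j$ for $j<k$, and let $\beta_k<\kappa^+$ be arbitrary. Put $\sigma_j=i_{\beta_j}(\alpha_j)$ for $j<k$. Define $g_{\beta_1\dots\beta_k}(x)=(u(x),f_x)$, where
$$f_x(\alpha_1\dots\alpha_{j-1}\xi)=\Delta_{\sigma_1\dots\sigma_{j-1}\,i_{\beta_j}(\xi)}(x)\qquad(1\le j\le k,\ \xi<\beta_j),$$
and $f_x=0$ on all other words. By (4) the support has size less than $\kappa$, so $g_{\beta_1\dots\beta_k}\in G$.

There are at most $\kappa$ tuples $(\beta_1,\dots,\beta_{k-1})\in J_1\times\dots\times J_{k-1}$. By (†), we can therefore choose a single $\alpha_k$ and $J_k$ such that, for all these tuples,
$$g_{\beta_1\dots\beta_{k-1}\alpha_k}\in\overline{\{g_{\beta_1\dots\beta_{k-1}\beta}:\beta\in J_k\}}.\tag{6}$$
This completes the recursion. Write $\alpha=\alpha_1\dots\alpha_K\in T$.

### Step 5: the contradiction

For $0\le k<K$, let $R_k:Y\to Y$ keep $v$, keep the labels of all words of length at most $k$ and of all prefixes of $\alpha$, and set the other labels to $0$.

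The retained words are closed under prefixes. So $P^\pm_s(R_ky)=P^\pm_{s'}(y)$, where $s'$ is the longest retained prefix of $s$; if there is none, the value is $0$. Thus $R_k$ is nonexpansive. Also $R_kR_0=R_0$, and
$$R_{k-1}\,g_{\beta_1\dots\beta_{k-1}\alpha_k}=g_{\beta_1\dots\beta_{k-1}}.\tag{7}$$
For (7), note that the words of length $k$ labelled by $g_{\beta_1\dots\beta_{k-1}\alpha_k}$ end in some $\xi<\alpha_k$, so they are all erased.

For $\vec\beta\in J_1\times\dots\times J_K$, put $c_{\vec\beta}=R_0g_{\vec\beta}$. In $g_{\vec\beta}(x)$, each word $s$ has at most one prefix that has a nonzero label and is not a prefix of $\alpha$. Such a prefix must end at the first position where $s$ differs from $\alpha$. Hence $d(g_{\vec\beta}x,c_{\vec\beta}x)\le2/K$, and (D2) gives
$$D(g_{\vec\beta},c_{\vec\beta})\le\varepsilon/4.\tag{8}$$

The function $H=[v+P^+_\alpha-P^-_\alpha]$ is nonexpansive on $Y$. We have $Hg_\emptyset=u$ and $Hc_{\vec\beta}=u+\frac1K\sum_k\Delta_{\sigma|k}$, where $\sigma_k=i_{\beta_k}(\alpha_k)$. So (5) gives
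$$D(c_{\vec\beta},g_\emptyset)>\varepsilon.\tag{9}$$

The set $R_0[Y]$ is finite. By (D3), some finite subset $\mathcal C$ of $\{c_{\vec\beta}\}$ is $\varepsilon/4$-dense in it. Put
$$\mathcal Z=\{g\in G:D(c,g)\le\varepsilon/2\text{ for some }c\in\mathcal C\}.$$
This set has three properties.

* It is closed, being a finite union of closed balls.
* Each $R_k$ maps it into itself, by (D1) and $R_kc=c$ for $c\in\mathcal C$.
* It contains every $g_{\vec\beta}$, by (8).

Suppose $\mathcal Z$ contains $g_{\beta_1\dots\beta_k}$ for all choices $\beta_j\in J_j$. By (6) it contains every $g_{\beta_1\dots\beta_{k-1}\alpha_k}$. By (7) it then contains every $g_{\beta_1\dots\beta_{k-1}}$. Descending from $k=K$, we obtain $g_\emptyset\in\mathcal Z$. This contradicts (9), and proves the first assertion.

### Step 6: countable and standard Borel versions

Let $\kappa=\omega$. There are countably many formulas, so $d^L(g,g')<D(g,g')$ for some $g,g'\in G$. The states $g,g',g_\emptyset$, together with their images in $Y$, form a countable model, with transitions defined as in Step 3. Its inclusion into $W$ preserves atoms and transitions, and hence formulas. The lower bound $d^b(g,g')\ge D(g,g')$ holds in it by the same extension argument. So the logic is not expressive on this countable model.

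Finally, let $B$ be strong. The set $T$ is standard Borel. So is $Y$, if finite supports are listed increasingly in a Borel linear order on $T$. So is the countable power $G=Y^X$.

For a box $O$ of length $k$, the value $P^\pm_O(y)$ is the maximum of $0$ and of the numbers $P^\pm_s(y)$, where $s$ ranges over the support words with $|s|\le k$ and $s\in O_1\times\dots\times O_{|s|}$. Hence the atoms are Borel. Evaluation $G\times X\to W$ is measurable, so strength makes $g\mapsto Bg(t)$ measurable. Thus $W$ is a standard Borel model, and $d^b=D$ on $G$ by Step 3. ∎

## 5. Proofs of Theorems 1 and 2

Corollary 7 and Proposition 8 give all assertions except those about monotone modalities. For $1\Rightarrow2$ in Theorem 2, note that $\kappa$ atoms give at most $\kappa$ formulas.

Now let the modalities be monotone.

**$(A_\kappa)$ implies bounded convergence for length $\kappa$.** Let $u_n\to u$, and put $w_n=\sup_{j\ge n}u_j$. This sequence decreases to $u$. An average of $w_{n_1},\dots,w_{n_K}$ is at least $w_{\max_in_i}$. So, for the sequence $(w_n)$,
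$$e_K\ge\inf_n\lambda_t(w_n)-\lambda_t(u)\ge0.$$
Hence $\lambda_t(w_n)\to\lambda_t(u)$, and so $\limsup_n\lambda_t(u_n)\le\lambda_t(u)$. The lower bound is dual. This completes Theorem 1.

**Over Set, bounded convergence for all lengths implies that $\lambda_t$ is continuous on $I^X$.** Fix $u$ and $c>\lambda_t(u)$. Among the sets $Z\subseteq X$ with
$$\lambda_t(\max(u,1_{X\setminus Z}))<c,$$
choose one of least cardinality. Such sets exist, since $X$ is one.

If $Z$ were infinite, it would be an increasing union of $\operatorname{cf}|Z|$ smaller sets. By bounded convergence one of them would also satisfy the inequality. So $Z$ is finite. (This is the usual reduction from directed sets to chains.)

If $w\le u+\delta$ on $Z$, monotonicity and uniform continuity give $\lambda_t(w)<c+m(\delta)$. This proves upper semicontinuity in the product topology. Lower semicontinuity is dual.

**Continuity is equivalent to finitary separability.** We may assume $X\ne\emptyset$. Suppose the finitely many maps $\lambda_t$ are continuous. By compactness of $I^X$, there is a finite nonempty $Z$ such that predicates agreeing on $Z$ have $\lambda_t$-values within $\varepsilon$, for all $\lambda$. Let $r:X\to X$ retract onto $Z$, and take $t'=Br(t)$.

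Conversely, finitary separability makes each $\lambda_t$ a uniform limit of continuous functions of finitely many coordinates. So $\lambda_t$ is continuous, and has $(A_\kappa)$ for all $\kappa$. This completes Theorem 2. ∎

### A version without atoms

Countably many atoms can be replaced by two modalities. This places the result inside the finite-signature setting of [1, §V].

Over Set, let $B^+X=I\times X\times BX$. Equip $B^+$ with the modalities of $\Lambda$ on the last factor, together with $\mathrm{out}_{(r,x,t)}(u)=r$ and $\mathrm{next}_{(r,x,t)}(u)=u(x)$.

**Corollary 9.** *Let $\Lambda$ be finite. The atom-free logic is expressive on all countable $B^+$-coalgebras if and only if $\Lambda$ has $(A_\omega)$. Otherwise, on some $B^+$-coalgebra, no countable family describes $d^b$.*

*Proof.* The two new modalities satisfy bounded convergence, so sufficiency follows from Corollary 7.

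For necessity, enumerate the atoms of Step 3 as $p_0,p_1,\dots$. Replace $Y$ by $Y\times\mathbb N$, identifying $Y$ with $Y\times\{0\}$. Use the transitions
$$(y,i)\mapsto\big(p_i(y),(y,i+1),\gamma(g_\emptyset)\big),\qquad g\mapsto\big(0,g_\emptyset,\gamma(g)\big).$$
Each $p_i$ is now a formula on $Y$, so $d^b\ge d$ there. McShane extension with respect to $d^b$ gives $d^b\ge D$ on $G$.

For the upper bound, take $\sup_j|p_{i+j}(y)-p_{i'+j}(y')|$ as the distance between $(y,i)$ and $(y',i')$, take $D$ on $G$, and take $1$ on mixed pairs. This pseudometric satisfies (1). Hence $d^b=D$ on $G$, and Steps 4 and 5 apply. The countable counterexample is obtained as in Step 6, keeping all $(y,i)$ for each retained $y$. ∎

By [1, Cor. V.9 and Rem. IV.9], $(A_\omega)$ is therefore also exactly the condition under which the fixpoint iteration stops at ω on all countable $B^+$-coalgebras.

## 6. Proof of Theorem 3

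Sufficiency is the classical argument. A predicate invariant under logical equivalence agrees with some formula on any given finite set. Apply this to a finite set on which $\lambda_{\gamma x}$ and $\lambda_{\gamma y}$ depend. It follows that $d^L$ satisfies (1).

For necessity, assume expressivity on all models, and suppose some $\lambda_t$ does not depend on only finitely many points. By compactness it is discontinuous on $2^X$. The least-cardinality argument of Section 5 gives an infinite regular $\kappa$ and a monotone sequence of sets $U_\nu\to U$ $(\nu<\kappa)$ with $\lambda_t(U_\nu)\ne\lambda_t(U)$ for all $\nu$.

If the sequence decreases, map $U$ to a new point $p$, and map $x\notin U$ to $\min\{\nu:x\notin U_\nu\}$. If it increases, do the same with complements. Pushing $t$ forward, we may assume $X=\{p\}\sqcup\kappa$.

For $E\subseteq\kappa$, let $\Gamma(E)$ be the finite tuple of values $\lambda'_t(w_{i,j,E})$, for $\lambda'\in\Lambda$ and $i,j\in\{0,1\}$. Here $w_{i,j,E}$ equals $i$ at $p$, $j$ on $\kappa\setminus E$, and $1-j$ on $E$. Each coordinate of $\Gamma$ is monotone or antitone in $E$. By construction, $\Gamma([\nu+1,\kappa))\ne\Gamma(\emptyset)$ for all $\nu$.

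By monotonicity there are $\nu_0$ and tuples $a,b$ such that, for all $\nu\ge\nu_0$,
$$\Gamma([\nu,\kappa))=a,\qquad\Gamma([\nu,\nu'))=b\ \text{ for all large }\nu'<\kappa.$$
In particular $a\ne\Gamma(\emptyset)$.

Partition $[\nu_0,\kappa)$ into consecutive nonempty bounded intervals $E_\xi$ $(\xi<\kappa)$ with $\Gamma(E_\xi)=b$. A nonempty finite union of these intervals lies between two sets of value $b$, so it has value $b$. Likewise, a union of all but finitely many of them has value $a$.

Let $Y=\{p,s,\infty\}\sqcup\kappa$, with an atom for each singleton except $\{\infty\}$. Define $g_0,g_1,g_2:X\to Y$ to fix $p$, send $[0,\nu_0)$ to $s$, and satisfy
$$g_0[E_\xi]=\{\xi\};\qquad g_1[E_0]=\{\infty\},\quad g_1[E_{1+\xi}]=\{\xi\};\qquad g_2[E_\xi]=\{\infty\}.$$
Form a model on $Y\sqcup\{g_0,g_1,g_2\}$, with $\gamma(g_l)=Bg_l(t)$, with $\gamma$ constant on $Y$, and with all atoms false at the $g_l$.

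On $Y$, each formula $\varphi$ is constant on a cofinite set containing $\infty$. The value $(\heartsuit_{\lambda'}\varphi)(g_l)$ is the coordinate $(\lambda',\varphi(p),\varphi(s))$ of $\Gamma(F_l)$, where
$$F_l=\{\nu<\kappa:\varphi(g_l\nu)\ne\varphi(s)\}.$$
There are two cases.

* If $\varphi(\infty)\ne\varphi(s)$, each $F_l$ is a union of all but finitely many intervals.
* If $\varphi(\infty)=\varphi(s)$, then $F_2=\emptyset$, and $F_0,F_1$ are finite unions, both empty or both nonempty.

Thus $g_0$ and $g_1$ are logically equivalent, and hence bisimilar.

The atoms separate the points of $Y$, so every predicate on $Y$ extends to a bisimilarity-invariant predicate on the model. Apply (1) to the predicates that equal $i$ at $p$, $1-j$ at $\infty$, and $j$ elsewhere on $Y$. This gives $\Gamma(\emptyset)=\Gamma(E_0)=b$.

The two cases now show that $g_0$ and $g_2$ are also logically equivalent. The same predicates give $\Gamma(\emptyset)=a$, a contradiction.

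Finally, suppose $\Lambda$ is separating and all $\lambda_t$ depend only on a finite nonempty set $Z$. Then $t=Br(t)$ for a retraction $r$ onto $Z$. So finite dependence makes $B$ finitary. The converse is immediate. ∎

## 7. Applications and scope

### The Lévy–Prokhorov distance on analytic spaces

Consider a labelled Markov process with countably many labels $a$ and subprobability kernels $\mu_{x,a}$. Following [16], call a symmetric relation $R$ an *ε-bisimulation* if $xRy$ implies
$$\mu_{x,a}(P)\le\mu_{y,a}(P')+\varepsilon$$
for all $a$ and all measurable $P,P'$ with $R[P]\subseteq P'$. Let $d^*(x,y)$ be the infimum of those $\varepsilon$ for which an ε-bisimulation relates $x$ and $y$.

Use the atom-free logic of the "generally" (Sugeno) modalities
$$\lambda^a_{\gamma x}(u)=\sup_{r\in I}\min(r,\mu_{x,a}\{u>r\}).$$
It is known to characterize $d^*$ on Markov chains; see [17] and the references there.

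**Corollary 10.** *$d^*=d^L$ on every such process with an analytic state space.*

*Proof.* If $\mu_{x,a}\{|u-v|>\delta\}\le\delta$, then $|\lambda^a_{\gamma x}(u)-\lambda^a_{\gamma x}(v)|\le\delta$. So the modalities are nonexpansive and satisfy bounded convergence.

By induction, every formula varies by at most $\varepsilon$ along an ε-bisimulation $R$. The modal step uses $R[\{\varphi>r\}]\subseteq\{\varphi>r-\varepsilon\}$. Hence $d^L\le d^*$.

Conversely, we show that $R=\{d^L<\varepsilon\}$ is an ε-bisimulation. Suppose that $xRy$, $R[P]\subseteq P'$ and $\mu_{x,a}(P)>\mu_{y,a}(P')+\varepsilon$. Choose $r,s$ with
$$\mu_{y,a}(P')<r<s<\mu_{x,a}(P),\qquad d^L(x,y)<s-r<\varepsilon.$$
Let $S$ be the set of formulas. Lemma 4 gives $u\in\hat S$ with $u\ge s$ on $P$ and $u\le r$ off $P'$. Then $\lambda^a_{\gamma x}(u)\ge s$ and $\lambda^a_{\gamma y}(u)\le r$. This contradicts Proposition 6. ∎

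### Nondeterminism with probability

Let $BX$ consist of sequences $(\mu_i)$ of probability measures, or be a subfunctor of this. Use the modality $\sup_i\int u\,d\mu_i$.

Bounded convergence holds exactly when each admitted sequence is *uniformly countably additive*: $E_n\downarrow\emptyset$ implies $\sup_i\mu_i(E_n)\to0$. For necessity take $u_n=1_{E_n}$. For sufficiency take $E_n=\{\sup_{j\ge n}|u_j-u|>\delta\}$.

By Theorem 1, uniform countable additivity is therefore the exact replacement for image-finiteness in these systems.

### Distances with no countable logic

Let $BX=X^{\mathbb N}$, with any one of the modalities
$$\sup_nu(x_n),\qquad\limsup_nu(x_n),\qquad\limsup_n\frac1n\sum_{i<n}u(x_i).$$
The first gives the Hausdorff distance of countably branching systems. Each violates bounded convergence at the stream $(0,1,2,\dots)$, for $u_n=1_{[n,\infty)}$. So each has a standard Borel model on which no countable family of real functions describes the distance. In particular, no countable extension by fixpoint operators or infinitary formulas characterizes it.

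### Averaging is weaker than bounded convergence

For $a\in I^{\mathbb N}$, put $a_n^*=\max_{i\le n}a_i$ and $J(a)=\sup_n(a^*_{n+1}-a^*_n)$. This defines a non-monotone Lipschitz modality on streams. It fails bounded convergence, since $J(1_{[n,\infty)})=1$ for $n\ge1$ while $J(0)=0$.

However, suppose $a^j\to a$ pointwise and $\|a^j-a\|_\infty\le1/K$. Then
$$J(a)\le\liminf_jJ(a^j)\le\limsup_jJ(a^j)\le\max(J(a),1/K).$$
The first inequality holds because $J$ is a supremum of continuous functions. For the last, choose $N$ with $a^*_N>\sup a-\eta$. The jumps before $N$ converge to those of $a$, and for large $j$ all later jumps are below $1/K+\eta$.

Applying this estimate $K$ times gives $e_K\le1/K$. So this logic is expressive on all models over Set, although it is not finitarily separable.

### The hypotheses of the converse

Finiteness of $\Lambda$ cannot be dropped. On streams, take all the projections together with $\sup$. The projections already determine the distance and give an expressive logic, although $\sup$ fails $(A_\omega)$.

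Atoms, or a substitute as in Corollary 9, are also needed. Without them, the modality $\sup$ on streams gives $d^b=d^L=0$.
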